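# Full asymptotics of analytic torsions for arbitrary compact locally symmetric orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that, along a nondegenerate ray of representations of a connected reductive group $G$ of fundamental rank one, the Ray–Singer torsion of a compact orbifold $\Gamma\backslash G/K$ is an exponential polynomial up to an exponentially small error. We remove the assumptions on connectedness and on the rank, and we weaken nondegeneracy. The result covers every compact locally symmetric orbifold of noncompact type, and it needs neither acyclicity nor a spectral gap. We also expand the determinant of the Laplacian in each degree, and we evaluate the first nontrivial higher torsion in every positive fundamental rank. An example shows that the remaining hypothesis on the ray cannot be dropped.

## 1. Introduction

Let $Z$ be a compact Riemannian orbifold of dimension $m$, let $F\to Z$ be a flat bundle with a Hermitian metric, and let $\Delta_p$ be the Hodge Laplacian on $\Omega^p(Z,F)$. In the normalization of [L3], the analytic torsion of Ray and Singer [RS] is
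$$\mathcal T(Z,F)=\sum_p(-1)^p\,p\,\log\det\Delta_p ,$$
where $\det$ is the zeta-regularized product of the nonzero eigenvalues.

Suppose that $Z$ is locally symmetric and that $F=F_d$ comes from a ray of representations. The behaviour of the torsion as $d\to\infty$ was determined for manifolds by Müller [M2], Bismut–Ma–Zhang [BMZ] and Müller–Pfaff [MP], for hyperbolic orbifolds by Fedosova [F], and for orbifolds defined by a lattice in a connected group by Liu [L3]. These proofs use a spectral gap of size $d^2$. A general locally symmetric orbifold, such as a reflection orbifold, requires a disconnected group. Its torsion can then be large in cases where the connected theory gives zero and no such gap exists.

Let $G$ be a closed group of real matrices, stable under transposition, with finitely many components. Let $\theta$ be its Cartan involution, $K$ the fixed group, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Fix a symmetric form $B$ on $\mathfrak g$, invariant under $G$ and $\theta$, positive on $\mathfrak p$ and negative on $\mathfrak k$. For a cocompact discrete subgroup $\Gamma\subset G$, put
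$$X=G/K,\qquad Z=\Gamma\backslash X.$$
Taking $G=\mathrm{Isom}(X)$ gives all compact connected locally symmetric orbifolds of noncompact type.

Fix finite-dimensional representations $E_\lambda,E_0$ of $G$. Under $\mathfrak g$, let $E_\lambda$ be irreducible of highest weight $\lambda$, and let $E_0$ be isotypic of highest weight $\lambda_0$. We require Hermitian metrics on them for which $K$ is unitary and $\mathfrak p$ is self-adjoint; these always exist if the identity component $G^0$ has compact center. Let $E_d$ be the isotypic component of highest weight $d\lambda+\lambda_0$ in $E_\lambda^{\otimes d}\otimes E_0$, and let $F_d\to Z$ be the associated flat Hermitian bundle. Write $n_0$ for the degree of the polynomial $\dim E_d$.

For a component $c$ of $G$, set
$$\delta(c)=\min_{k\in K\cap c}\ \dim\ker(1-\mathrm{Ad}(k))|_{\mathfrak p}.$$
For $c=G^0$ this is the fundamental rank $\delta(G)$. We regard weights as vectors in the Euclidean space $\mathfrak v=i\mathfrak k\oplus\mathfrak p$. Let $\mathcal O_\lambda\subset\mathfrak v$ be the orbit of $\lambda$ under the compact group $U=\mathrm{Int}(i\mathfrak v)$. We call $\lambda$ *nondegenerate on $c$* if
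$$\text{no element of }K\cap c\text{ fixes a point of }\mathcal O_\lambda\cap i\mathfrak k. \tag{1.0.1}$$
For $c=G^0$ this is the condition $\mathcal O_\lambda\cap i\mathfrak k=\emptyset$ of [BMZ, L3]. That condition implies (1.0.1) on every component, but it is in general much stronger.

An element $\gamma\in\Gamma$ is *elliptic* if its fixed set $X(\gamma)$ is nonempty. Let $\Gamma(\gamma)$ be its centralizer, let $S(\gamma)\subset\Gamma(\gamma)$ be the subgroup acting trivially on $X(\gamma)$, and put
$$v_\Gamma(\gamma)=\mathrm{Vol}(\Gamma(\gamma)\backslash X(\gamma))/|S(\gamma)|.$$
As in [L3], a *nice exponential polynomial* is a polynomial in $d$ with periodic coefficients.

**Theorem 1.0.1.** *Assume that $\lambda$ is nondegenerate on each component $c$ which meets $\Gamma$ and has $\delta(c)=1$. Then there is $\eta>0$ such that, as $d\to\infty$,*
$$\mathcal T(Z,F_d)=\sum_{[\gamma]}v_\Gamma(\gamma)\,\mathcal{PE}_\gamma(d)+O(e^{-\eta d}).$$
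*The sum runs over the elliptic classes of $\Gamma$ for which $X(\gamma)$ has fundamental rank one. For large $d$, each $\mathcal{PE}_\gamma(d)$ is a nice exponential polynomial of degree at most $n_0+1$, given by (5.2.4). If $\Gamma$ meets no component with $\delta(c)=1$, then $\mathcal T(Z,F_d)=0$.*

For connected $G$ with compact center, this is [L3, Theorem 1.0.1] together with the vanishing theorem that goes back to Moscovici–Stanton [MS]. When $\delta(G)\neq1$, we impose nothing on the identity component. For example, if $\delta(G)=0$, no weight is nondegenerate in the sense of [L3], whereas our hypothesis holds for every regular $\lambda$ and every $\Gamma$ (Lemma 3.1.2).

Theorem 1.0.1 follows from a finer statement, which treats one component and one degree at a time. Let $\Gamma_0\subset\Gamma\cap G^0$ be normal of finite index in $\Gamma$. Each $\sigma\in\Gamma$ acts on $\Omega^p(\Gamma_0\backslash X,F_d)$. Omitting the zero eigenvalue, set
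$$\log\det{}_\sigma\Delta_p=-\partial_z|_{z=0}\mathrm{Tr}[\sigma\Delta_p^{-z}],\qquad 
\mathcal T_{j,\sigma}(F_d)=\frac1{j!}\sum_p(-1)^p\Big(p-\frac m2\Big)^j\log\det{}_\sigma\Delta_p .$$
Then $\mathcal T_{1,\sigma}$ is the equivariant torsion. For $j\ge2$ these are higher torsions of the kind considered by Deitmar [D1].

**Theorem 1.0.2.** *Let $c$ be the component of $\sigma$, and put $\delta=\delta(c)$.*

1. *If $j<\delta$ or $j-\delta$ is odd, then $\mathcal T_{j,\sigma}(F_d)=0$.*

2. *If $\lambda$ is nondegenerate on $c$, then for each $p$ there is a complete asymptotic expansion*
$$\log\det{}_\sigma\Delta_p\sim\sum_{l\ge0}d^{\,m+n_0-l}\big(\alpha_l(d)+\alpha'_l(d)\log d\big).$$
*The functions $\alpha_l,\alpha_l'$ are periodic with a common period, and $\alpha'_l=0$ if $\delta$ is odd.*

3. *Under the same hypothesis, there are finitely many nice exponential polynomials $Q_i$, and functions $\beta_i>0$ whose squares are quadratic polynomials, such that*
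$$\mathcal T_{\delta,\sigma}(F_d)=O(e^{-\eta d})+\begin{cases}\sum_iQ_i(d)\,\beta_i(d),&\delta\text{ odd},\\ Q_0(d)+\sum_{i\geq1}Q_i(d)\log\beta_i(d),&\delta\text{ even}.\end{cases}$$
*If $\delta=1$, the $\beta_i$ are affine for large $d$.*

Liu's theorem is the case $\sigma=1$, $\delta=1$ of part 3. There are several earlier results on equivariant torsion. Deitmar [D2] related it to geometric zeta functions. Bergeron–Lipnowski [BL] found its limit in towers of coverings for cyclic base change. Liu [L2] found its leading term in $d$ under the stronger condition of [BMZ].

The next theorem gives three families in which the torsion is large although $\delta(G)\ne1$ and $E_d\simeq E_d\circ\theta$ as $\mathfrak g$-modules. Let $r\ge2$, and let $a,b$ be odd with $a+b=2r$. Consider the following pairs $(\mathfrak g,\sigma)$:

- (a) $\mathfrak{sl}_{2r}(\mathbb R)$, $r\ge3$, with $\sigma(Y)=-I_{a,b}\,{}^tY\,I_{a,b}$;
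- (b) $\mathfrak{su}(a,b)$, with complex conjugation;
- (c) $\mathfrak{so}(2r,1)$, with a reflection of $\mathbb H^{2r}$.

Put $G=\mathrm{Int}(\mathfrak g)\rtimes\langle\sigma\rangle$. Choose integers $\lambda_1\ge\dots\ge\lambda_r>0$. Take $\lambda=(\lambda_1,\dots,\lambda_r,-\lambda_r,\dots,-\lambda_1)$ in (a) and (b), and $\lambda=(\lambda_1,\dots,\lambda_r)$ in (c). Let $E_0$ be trivial, and put $\rho_i=r-i+\frac12$.

**Theorem 1.0.3.** *Suppose that $\sigma\in\Gamma$ and that $\Gamma\cap G^0$ is torsion-free. In case (c), suppose also that all involutions in $\Gamma$ are reflections. Then there is $C>0$ such that, as $d\to\infty$ through even integers,*
$$\mathcal T(Z,F_d)=(-1)^r\big(Cd+O(1)\big)\prod_{i<j}\big((d\lambda_i+\rho_i)^2-(d\lambda_j+\rho_j)^2\big).$$

One would like Theorem 1.0.1 with no hypothesis on $\lambda$. This is false, already for a group allowed in [L3], and even an upper bound is impossible.

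**Theorem 1.0.4.** *Let $G=\mathrm{SO}^0(3,1)\times\mathrm U(1)$, let $E_\lambda$ be the tensor product of the standard representations, and let $E_0$ be trivial. There is a closed hyperbolic $3$-manifold $M$ with the following property. For every $f:\mathbb N\to\mathbb R$ there is a torsion-free lattice $\Gamma\subset G$ with $\Gamma\backslash X=M$, such that $F_d$ is acyclic for all $d\ge1$ and $|\mathcal T(M,F_d)|>f(d)$ for infinitely many $d$.*

This example uses the compact factor. For simple $G$, we do not determine the asymptotics when $\lambda$ is degenerate on a component with $\delta(c)=1$.

The proof of Theorem 1.0.2 has three steps.

1. We show that the $K$-types which could carry small eigenvalues have total character zero on $K\cap c$. This replaces the spectral gap, and it makes the nonelliptic terms of the trace formula exponentially small.
2. We insert a Kirillov-type character formula in the orbital integral formula of Bismut [B] and Liu [L1]. This gives the expansion in each degree.
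3. For the alternating sum of order $\delta(c)$, the elliptic orbital integrals become Gaussian integrals of polynomials, which we evaluate exactly.

Sections 2 and 3 contain the trace formula and the character formulas. Section 4 carries out the first step, and Section 5 the other two. Section 6 proves Theorems 1.0.1 and 1.0.2, and Section 7 treats the examples. The letters $C,\eta$ denote positive constants independent of $d$ and $t$.

## 2. Heat kernels and orbital integrals for a disconnected group

In this section we fix notation and recall the two formulas that we use.

### 2.1. The trace formula

Let $\rho$ be the half-sum of positive roots, and put $\mu=d\lambda+\lambda_0+\rho$. On $G$, on $G^0$ and on centralizers, we use the product of the Riemannian measure of the symmetric space with the probability measure of the maximal compact subgroup.

Decompose $V_p=\Lambda^p\mathfrak p^*\otimes E_d$ into eigenspaces $V_{p,\kappa}$ of the nonnegative Casimir operator of $\mathfrak k$. They are $K$-stable; let $\chi_{p,\kappa}$ be their characters. By Kuga's formula, on sections of $G\times_KV_{p,\kappa}$,
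$$\Delta_p=\nabla^*\nabla+|\mu|^2-|\rho|^2-\kappa=\Delta^G+|\mu|^2-|\rho|^2-2\kappa. \tag{2.1.1}$$
Here $\Delta^G\geq0$ is the Laplacian of the left-invariant metric $-B(\cdot,\theta\cdot)$ on $G$.

Let $H_{p,t}:G\to\mathbb C$ be the trace of the $\mathrm{End}(V_p)$-valued convolution kernel of $e^{-t\Delta_p/2}$ on $X$. On $\Gamma_0\backslash X$ we have
$$\mathrm{Tr}[\sigma e^{-t\Delta_p/2}]=\int_{\Gamma_0\backslash G^0}\sum_{\gamma\in\sigma\Gamma_0}H_{p,t}(g^{-1}\gamma g)\,dg. \tag{2.1.2}$$
The elliptic elements form finitely many $\Gamma_0$-conjugacy classes. By the usual unfolding, they contribute
$$\sum_{[\gamma]}v_{\Gamma_0}(\gamma)\,\mathrm{Tr}^{[\gamma]}[e^{-t\Delta_p/2}],\qquad 
\mathrm{Tr}^{[\gamma]}[e^{-t\Delta_p/2}]=\int_{Z_{G^0}(\gamma)\backslash G^0}H_{p,t}(g^{-1}\gamma g)\,dg. \tag{2.1.3}$$
Each elliptic $\gamma$ is $G^0$-conjugate to an element of $K$ of finite order.

Let $h_t^X$ be the scalar heat kernel of $X$ at time $t/2$.

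**Lemma 2.1.1.** *For all $t>0$ and $x\in X$,*
$$\sum_{\gamma\in\Gamma\ \mathrm{nonelliptic}}h^X_t(x,\gamma x)\le Ce^{-\eta/t}.$$

*Proof.* By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma_1$ of finite index. For $t\ge1$, the sum over all of $\Gamma$ is a finite sum of values of the heat kernel of the closed manifold $\Gamma_1\backslash X$, so it is bounded.

If $\gamma$ is nonelliptic, then $\gamma^{[\Gamma:\Gamma_1]}$ is a nontrivial element of $\Gamma_1$. Hence $\mathrm{dist}(x,\gamma x)$ is uniformly bounded below. For $t\le1$, the claim now follows from the bound $h_t^X(x,x')\le Ct^{-m/2}e^{-\mathrm{dist}(x,x')^2/4t}$ and the at most exponential growth of orbits, as in [L3, §8.1]. ∎

### 2.2. The formula of Bismut and Liu

Let $k\in K$. We write $k$ and $y$ also for their actions on any module. Denote the fixed spaces of $k$ by $\mathfrak g(k),\mathfrak k(k),\mathfrak p(k),\mathfrak v(k)$, and their orthogonal complements by $\mathfrak g^\perp(k)$, and so on. Put $m_k=\dim\mathfrak p(k)$.

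For $y\in\mathfrak v(k)$, and a space $\mathfrak q$ whose complexification is stable under $y$, set
$$\widehat A(y|\mathfrak q)=\det{}^{1/2}\frac{y/2}{\sinh(y/2)}\Big|_{\mathfrak q},\qquad 
R_k(y)=\left[\frac{\det(1-ke^y)|_{\mathfrak g^\perp(k)}}{\det(1-k)|_{\mathfrak g^\perp(k)}}\right]^{1/2}.$$
The determinants do not vanish, because $y$ has real eigenvalues and commutes with $k$. We take the analytic square roots equal to $1$ at $y=0$. On any Euclidean space, $\mathsf g_t$ denotes the centered Gaussian probability measure of covariance $t$.

**Theorem 2.2.1** ([B, Theorem 6.1.1] for $k\in G^0$; [L1] in general). *Let $k\in K$ have finite order, and let $V$ be a finite-dimensional unitary representation of $K$. Let $\mathcal L=-\frac12(\Omega_{\mathfrak g}+|\rho|^2)$ act on sections of $G\times_KV$, where $\Omega_{\mathfrak g}$ is the Casimir operator of $B$. Then*
$$\mathrm{Tr}^{[k]}[e^{-t\mathcal L}]=\frac1{(2\pi t)^{m_k/2}}\int_{i\mathfrak k(k)}\frac{\widehat A(y|\mathfrak p(k))}{\widehat A(y|\mathfrak k(k))}\,\frac{R_k(y)\,\mathrm{Tr}^V[ke^y]}{\det(1-ke^y)|_{\mathfrak p^\perp(k)}}\,\mathsf g_t(dy).$$

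In [L1], $V$ is a representation of $K^0\rtimes\mathbb Z/n$, where $n$ is the order of the automorphism of $G^0$ defined by $k$. To reduce to that case, split $V$ into eigenspaces of $k^n$, and multiply the action of $k$ on each by a suitable unit scalar. Both sides change by that scalar.

We will take $V=V_p$, for which $\Delta_p/2=\mathcal L+|\mu|^2/2$.

## 3. Cartan subalgebras and characters on a component

In this section $k$ is any element of $K\cap c$.

### 3.1. The Cartan subalgebra attached to $k$

Let $\mathfrak t\subset i\mathfrak k(k)$ be maximal abelian, and let $\mathfrak b$ be its centralizer in $\mathfrak p(k)$. Then $\mathfrak h=\mathfrak t\oplus\mathfrak b$ is maximal abelian in $\mathfrak v(k)$, and $\dim\mathfrak b$ is the fundamental rank of $X(k)$. Put $T=\exp(i\mathfrak t)$. We use two classical facts on disconnected compact groups [S].

- Every element of $K\cap c$ is $K^0$-conjugate to an element of $kT$.
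- The centralizer $\mathfrak H$ of $\mathfrak h$ in $\mathfrak v$ is maximal abelian. Likewise, the centralizer of $\mathfrak t$ in $i\mathfrak k$ is maximal abelian.

**Lemma 3.1.1.** *We have $\dim\mathfrak b=\delta(c)$, and $m_k=\delta(c)+2n_k$ for an integer $n_k\ge0$.*

*Proof.* Every element of $kT$ fixes $\mathfrak b$, and a generic one has fixed space exactly $\mathfrak b$ in $\mathfrak p$. This gives the first claim. The second holds because the nonzero weights of $\mathfrak t$ on $\mathfrak p(k)$ come in opposite pairs. ∎

**Lemma 3.1.2.** *If $\delta(G)=0$, a regular $\lambda$ is nondegenerate on every component with $\delta(c)>0$.*

*Proof.* Suppose that $k$ fixes $f\in\mathcal O_\lambda\cap i\mathfrak k$, and choose $\mathfrak t$ containing $f$. The centralizer of $f$ in $\mathfrak v$ is abelian and contains a maximal abelian subspace of $i\mathfrak k$. As the ranks agree, it lies in $i\mathfrak k$. But it contains $\mathfrak b\ne0$, a contradiction. ∎

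A generic vector of $\mathfrak h$ defines positive roots for $(\mathfrak g,\mathfrak H)$ and for $(\mathfrak g(k),\mathfrak h)$. The sum $\mathfrak n$ of the negative root spaces of $\mathfrak g_{\mathbb C}$ is $k$-stable, so $\lambda,\lambda_0,\rho$ lie in $\mathfrak H^k=\mathfrak h$.

Let $W^k$ be the centralizer of $k$ in the Weyl group of $(\mathfrak g,\mathfrak H)$. For $(\mathfrak g(k),\mathfrak h)$, let $W_k$ be the Weyl group, $\rho_k$ the half-sum of the positive roots, and $\varpi$ their product. The polynomial $\varpi$ is harmonic on $\mathfrak h$. No root of $\mathfrak g(k)$ vanishes on $\mathfrak t$, so $\varpi|_{\mathfrak t}\ne0$. Since $\varpi\circ\theta=\pm\varpi$, it follows that $\varpi$ is even in the $\mathfrak b$-variable.

Let $U_k$ be the identity component of the centralizer of $k$ in $U$. For $w\in W^k$, the orbit $U_kw\lambda$ lies in $\mathcal O_\lambda\cap\mathfrak v(k)$. Hence nondegeneracy on $c$ gives
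$$U_kw\lambda\cap i\mathfrak k=\emptyset\qquad(w\in W^k). \tag{3.1.1}$$

### 3.2. Character formulas

For $y\in\mathfrak v(k)$ and $\xi\in\mathfrak h$, define the $U_k$-invariant functions
$$\Theta_d(y)=\frac{R_k(y)\,\mathrm{Tr}^{E_d}[ke^y]}{\widehat A(y|\mathfrak g(k))},\qquad \phi_\xi(y)=\int_{U_k}e^{\langle u\xi,y\rangle}\,du,$$
where $du$ has mass one. Put $D_k=\det(1-k)|_{\mathfrak n^\perp(k)}\neq0$. The following formulas are versions of those in [DHV, Bo].

**Proposition 3.2.1.** *There are numbers $z_w(d)=\zeta_w^d\,z_w(0)$, where $\zeta_w$ is an eigenvalue of $k$ on $E_\lambda$, such that for $y\in\mathfrak h$,*
$$D_k\varpi(y)\Theta_d(y)=e^{\langle\rho,y\rangle}\det(1-ke^y)|_{\mathfrak n}\,\mathrm{Tr}^{E_d}[ke^y]=\sum_{w\in W^k}z_w(d)e^{\langle w\mu,y\rangle}. \tag{3.2.1}$$
*On $\mathfrak v(k)$ we have*
$$\Theta_d=\sum_{w\in W^k}q_w(d)\,\phi_{w\mu},\qquad q_w(d)=\frac{z_w(d)\,\varpi(w\mu)}{|W_k|\,D_k\,\varpi(\rho_k)}. \tag{3.2.2}$$
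*If $k$ has finite order, then $q_w$ is a nice exponential polynomial of degree at most $n_0$.*

*Proof.* Split $\mathfrak n=\mathfrak n(k)\oplus\mathfrak n^\perp(k)$. The Weyl denominator of $\mathfrak g(k)$ is
$$e^{\langle\rho_k,y\rangle}\det(1-e^y)|_{\mathfrak n(k)}=\varpi(y)/\widehat A(y|\mathfrak g(k)).$$
The space $\mathfrak g^\perp(k)_{\mathbb C}$ is the sum of $\mathfrak n^\perp(k)$, its dual, and a subspace of $\mathfrak H_{\mathbb C}$ on which $y$ acts by zero. Pairing inverse eigenvalues gives
$$e^{\langle\rho-\rho_k,y\rangle}\det(1-ke^y)|_{\mathfrak n^\perp(k)}=D_kR_k(y).$$
This proves the first equality in (3.2.1).

The product $\det(1-ke^y)|_{\mathfrak n}\mathrm{Tr}^{E_d}[ke^y]$ is the supertrace of $ke^y$ on $H_\bullet(\mathfrak n,E_d)$. By Kostant's theorem [K], this homology has one summand for each Weyl element $w$, of weight $w\mu-\rho$. The summand is the tensor product of a line independent of $d$ with the extremal weight space
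$$(E_\lambda)_{w\lambda}^{\otimes d}\otimes(E_0)_{w\lambda_0}.$$
The element $k$ permutes the summands and preserves exactly those with $w\in W^k$. This proves the second equality.

Harish-Chandra's formula [HC] states that, for $\xi,y\in\mathfrak h$,
$$\sum_{w'\in W_k}\mathrm{sgn}(w')\,e^{\langle w'\xi,y\rangle}=\frac{\varpi(\xi)\varpi(y)}{\varpi(\rho_k)}\,\phi_\xi(y).$$
Antisymmetrizing (3.2.1) over $W_k$ therefore gives (3.2.2) on $\mathfrak h$, and invariance extends it to $\mathfrak v(k)$. Finally, the roots of $\mathfrak g(k)$ are restrictions of roots of $\mathfrak g$. By Weyl's dimension formula, the polynomial $\varpi(w\mu)$ in $d$ divides $\dim E_d$. ∎

## 4. Cancellation on a component

In this section we estimate $H_{p,t}$ on $c$ by means of characters on $K\cap c$.

### 4.1. Vanishing of the lower torsions

Let $h^G_t$ be the kernel of $e^{-t\Delta^G/2}$; it is supported in $G^0$. Averaging over $K$ as in [BM] and using (2.1.1), we obtain, for $g\in c$,
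$$H_{p,t}(g)=\sum_\kappa e^{-t(|\mu|^2-|\rho|^2-2\kappa)/2}\int_{K\cap c}h_t^G(gk^{-1})\,\chi_{p,\kappa}(k)\,dk. \tag{4.1.1}$$

**Proposition 4.1.1.** *If $j<\delta(c)$ or $j-\delta(c)$ is odd, then $\sum_p(-1)^p(p-\frac m2)^jH_{p,t}=0$ on $c$.*

*Proof.* For $k\in K\cap c$,
$$\sum_p(-1)^pe^{s(p-m/2)}\,\mathrm{Tr}^{\Lambda^p\mathfrak p^*}[k]=\det(e^{-s/2}-e^{s/2}k)|_{\mathfrak p}. \tag{4.1.2}$$
The right side is $(-2\sinh\frac s2)^{m_k}$ times an even function of $s$. By Lemma 3.1.1, its coefficient of $s^j$ vanishes. Thus
$$\sum_\kappa\sum_p(-1)^p\Big(p-\frac m2\Big)^j\chi_{p,\kappa}=0\quad\text{on }K\cap c.$$
The inner sums are eigenfunctions of the Laplacian of $K\cap c$ with distinct eigenvalues $\kappa$, so each of them vanishes. Now apply (4.1.1). ∎

### 4.2. A substitute for the spectral gap

A bound of the following type, for a fixed representation in the setting of base change, appears in [BL, §3] under the assumption of strong twisted acyclicity. We need a rate that grows like $d^2$.

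**Proposition 4.2.1.** *If $\lambda$ is nondegenerate on $c$, then for large $d$, all $t>0$ and all $g\in c$,*
$$|H_{p,t}(g)|\le Cd^{\,n_0}e^{-\eta d^2t}\,h^X_t(K,gK).$$

*Proof.* Fix $k\in K\cap c$. By (3.1.1),
$$\ell:=\max_{w\in W^k}|(w\lambda)_{\mathfrak t}|<|\lambda|.$$
The *frequencies* of a finite sum $\sum a_\nu e^{\langle\nu,y\rangle}$ on $\mathfrak t$ are the $\nu\in\mathfrak t$ with $a_\nu\neq0$. For a product of nonzero sums, the convex hull of the frequencies is the Minkowski sum of those of the factors.

The factor $e^{\langle\rho,y\rangle}\det(1-ke^y)|_{\mathfrak n}$ in (3.2.1) is independent of $d$. It is not identically zero on $\mathfrak t$, because $\varpi$ is not. Hence the frequencies of $\mathrm{Tr}^{E_d}[ke^y]$, and therefore those of $\mathrm{Tr}^{V_p}[ke^y]$, have norm at most $d\ell+C$.

Now let a generic vector of $\mathfrak t$ define positive roots of $\mathfrak k$. Let $\rho_{\mathfrak k}$ be their half-sum and $\mathfrak n_{\mathfrak k}$ the sum of the negative root spaces. The function
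$$D(y)=e^{\langle\rho_{\mathfrak k},y\rangle}\det(1-ke^y)|_{\mathfrak n_{\mathfrak k}}$$
is not identically zero on $\mathfrak t$. By Kostant's theorem, every weight of $H_\bullet(\mathfrak n_{\mathfrak k},V_{p,\kappa})$ has the form $\nu-\rho_{\mathfrak k}$ with
$$|\nu|^2=\kappa+|\rho_{\mathfrak k}|^2.$$
Only the weights fixed by $k$, which lie in $\mathfrak t$, contribute to the supertrace of $ke^y$. So all frequencies of $D(y)\chi_{p,\kappa}(ke^y)$ lie on this sphere, and terms with different $\kappa$ cannot cancel.

The sum of these terms over $\kappa$ is $D(y)\mathrm{Tr}^{V_p}[ke^y]$, whose frequencies have norm at most $d\ell+C$. It follows that for $\kappa>(d\ell+C)^2$ the character $\chi_{p,\kappa}$ vanishes on $kT$, and hence on $K\cap c$. By (4.1.1), these $\kappa$ do not contribute to $H_{p,t}$ on $c$.

For the remaining $\kappa$ and for large $d$,
$$|\mu|^2-|\rho|^2-\kappa\ge(|\lambda|^2-\ell^2)d^2-Cd\ge2\eta d^2.$$
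By Kato's inequality, the kernel of $e^{-t\nabla^*\nabla/2}$ has operator norm at most $h^X_t$; see [L3, §8.1]. The first equality in (2.1.1) completes the proof. ∎

## 5. Asymptotics of the elliptic orbital integrals

In this section $k\in K\cap c$ has finite order, $\lambda$ is nondegenerate on $c$, $\delta=\delta(c)$, and $d$ is large. Using meromorphic continuation, we write
$$\mathsf M[f]=-\partial_z\Big|_{z=0}\frac{2^{-z}}{\Gamma(z)}\int_0^\infty f(t)\,t^{z-1}dt.$$
Theorem 2.2.1 can be restated as
$$\mathrm{Tr}^{[k]}[e^{-t\Delta_p/2}]=\frac{e^{-t|\mu|^2/2}}{(2\pi t)^{m_k/2}}\int_{i\mathfrak k(k)}\Phi_p\,\Theta_d\,\mathsf g_t, \tag{5.0.1}$$
where
$$\Phi_p(y)=\frac{\widehat A(y|\mathfrak p(k))^2\;\mathrm{Tr}^{\Lambda^p\mathfrak p^*}[ke^y]}{\det(1-ke^y)|_{\mathfrak p^\perp(k)}}.$$

### 5.1. The expansion in each degree

**Proposition 5.1.1.** *The function (5.0.1) decays exponentially as $t\to\infty$. Its transform under $\mathsf M$ has an expansion of the form stated in Theorem 1.0.2(2).*

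*Proof.* For $y=y_1+iy_2$ with $y_1,y_2\in i\mathfrak k(k)$, the eigenvalues of $y$ on $\mathfrak p_{\mathbb C}$ have imaginary part $O(|y_2|)$. So for small $|y_2|$ the function $\Phi_p$ is holomorphic and is $O(e^{C|y|})$. By Cauchy's estimates, all its derivatives on $i\mathfrak k(k)$ are $O(e^{C|y|})$, with the same $C$.

Put $\varepsilon=1/d$ and $s=d^2t$. For $u\in U_k$, decompose
$$uw\big(\lambda+\varepsilon(\lambda_0+\rho)\big)=f_{\mathfrak k}+f_{\mathfrak p}\in i\mathfrak k(k)\oplus\mathfrak p(k).$$
Insert (3.2.2) in (5.0.1) and complete the square. The result is
$$d^{\,m_k}\sum_{w\in W^k}q_w(d)\,(2\pi s)^{-m_k/2}\,\Xi_w(s,\varepsilon),$$
where
$$\Xi_w(s,\varepsilon)=\int_{U_k}e^{-s|f_{\mathfrak p}|^2/2}\int_{i\mathfrak k(k)}\Phi_p(\varepsilon y+\varepsilon sf_{\mathfrak k})\,\mathsf g_s(dy)\,du.$$
Since $\mathsf g_s$ solves the heat equation, $\Xi_w$ is smooth in $(s,\varepsilon)$ up to $s=0$. For $|\varepsilon|\le1$, each derivative of the inner integral is bounded by a polynomial in $s$ times $e^{C|\varepsilon|s}$. By (3.1.1), $|f_{\mathfrak p}|$ is bounded below for small $\varepsilon$. Hence all derivatives of $\Xi_w$ are $O(e^{-\eta s})$, uniformly for small $\varepsilon$.

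Repeated integration by parts in $s$ now shows that
$$Y_w(z,\varepsilon)=\frac{2^{-z}}{\Gamma(z)}\int_0^\infty(2\pi s)^{-m_k/2}\,\Xi_w(s,\varepsilon)\,s^{z-1}ds$$
continues holomorphically to $z=0$ and is smooth in $\varepsilon$ near $0$. It vanishes at $z=0$ if $m_k$ is odd, that is, if $\delta$ is odd. The transform of (5.0.1) equals
$$d^{\,m_k}\sum_wq_w(d)\big(2Y_w(0,1/d)\log d-\partial_zY_w(0,1/d)\big).$$
Taylor's formula in $1/d$ gives the expansion. ∎

### 5.2. The alternating sum of order $\delta$

Put
$$\mathcal E_k(t)=\frac1{\delta!}\sum_p(-1)^p\Big(p-\frac m2\Big)^\delta\,\mathrm{Tr}^{[k]}[e^{-t\Delta_p/2}],\qquad \beta_w=|(w\mu)_{\mathfrak b}|.$$
By (3.1.1), $\beta_w^2$ is a quadratic polynomial in $d$ with positive leading coefficient.

Let $\varpi_{\mathfrak k}$ and $\varpi_{\mathfrak p}$ be the products of the positive weights of $\mathfrak t$ on $\mathfrak k(k)$ and on $\mathfrak p(k)$, for any ordering and with multiplicities. Then $\varpi^2=\varpi_{\mathfrak k}^2\varpi_{\mathfrak p}^2$ on $\mathfrak t$. Set
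$$N=\deg\varpi,\qquad \omega_k=\frac{(-1)^{\delta+n_k}}{(2\pi)^{m_k/2}\int_{\mathfrak t}\varpi_{\mathfrak k}^2\,\mathsf g_1}.$$
Let $\Delta_{\mathfrak t}$ and $\Delta_{\mathfrak b}$ denote the sums of second derivatives along $\mathfrak t$ and $\mathfrak b$.

**Theorem 5.2.1.** *For $t>0$,*
$$\mathcal E_k(t)=\frac{\omega_k}{D_k}\sum_{w\in W^k}z_w(d)\,e^{-t\beta_w^2/2}\sum_{0\le 2l\le N}\frac{\big((-\Delta_{\mathfrak b})^l\varpi\big)((w\mu)_{\mathfrak t})}{2^l\,l!}\;t^{-l-\delta/2}. \tag{5.2.1}$$

*Proof.* Let $y\in\mathfrak t$. Apply (4.1.2) to $ke^y$, which fixes $\mathfrak b$, and take the coefficient of $s^\delta$. This gives
$$\frac1{\delta!}\sum_p(-1)^p\Big(p-\frac m2\Big)^\delta\Phi_p(y)=(-1)^\delta\widehat A(y|\mathfrak p(k))^2\det(1-e^y)|_{\mathfrak p(k)/\mathfrak b}=(-1)^{\delta+n_k}\varpi_{\mathfrak p}(y)^2.$$
By Weyl's integration formula, an invariant function on $i\mathfrak k(k)$ has the same mean for $\mathsf g_t$ as its restriction to $\mathfrak t$ has for the normalized measure $\varpi_{\mathfrak k}^2\mathsf g_t$. Since $\deg\varpi_{\mathfrak k}=N-n_k$, we get
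$$\mathcal E_k(t)=\omega_k\,t^{-N-\delta/2}e^{-t|\mu|^2/2}\int_{\mathfrak t}\varpi^2\,\Theta_d\,\mathsf g_t. \tag{5.2.2}$$
Now insert (3.2.1), and use
$$\int_{\mathfrak t}\varpi(y)e^{\langle\xi,y\rangle}\mathsf g_t(dy)=t^Ne^{t|\xi_{\mathfrak t}|^2/2}\big(e^{\Delta_{\mathfrak t}/2t}\varpi\big)(\xi_{\mathfrak t}).$$
As $\varpi$ is harmonic, $\Delta_{\mathfrak t}$ may be replaced by $-\Delta_{\mathfrak b}$. ∎

For $\beta>0$, Euler's integral gives
$$\mathsf M[t^{-\alpha}e^{-t\beta^2/2}]=\begin{cases}-2^{-\alpha}\,\Gamma(-\alpha)\,\beta^{2\alpha},&\alpha\in\frac12+\mathbb N,\\[4pt] \dfrac{(-\beta^2/2)^\alpha}{\alpha!}\Big(\log\beta^2-\displaystyle\sum_{i=1}^\alpha\frac1i\Big),&\alpha\in\mathbb N.\end{cases} \tag{5.2.3}$$

If $\delta=1$ and $\gamma$ is conjugate to $k$, we define $\mathcal{PE}_\gamma(d)=\mathsf M[\mathcal E_k]$. Let $e$ be a unit vector of $\mathfrak b$. For $\alpha=l+\frac12$, the value in (5.2.3) is $(-1)^l\sqrt{2\pi}\,\beta^{2l+1}/(2l+1)!!$. Since $\varpi$ is even along $\mathfrak b$, Taylor's formula yields
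$$\mathcal{PE}_\gamma(d)=\frac{\sqrt{2\pi}\,\omega_k}{D_k}\sum_{w\in W^k}z_w(d)\int_0^{|\langle w\mu,e\rangle|}\varpi\big((w\mu)_{\mathfrak t}+xe\big)\,dx. \tag{5.2.4}$$
The upper limit is affine in $d$ for large $d$. So (5.2.4) is a nice exponential polynomial.

### 5.3. Localization and positivity

Assume $\delta=1$. Let $\mathfrak h'$ be the open set of $\xi\in\mathfrak h$ with $U_k\xi\cap\mathfrak t=\emptyset$. It contains $W^k\lambda$. For $\xi\in\mathfrak h'$, put
$$\Psi_\xi(t)=t^{-N}e^{-t|\xi|^2/2}\int_{\mathfrak t}\phi_\xi\,\varpi^2\,\mathsf g_t,\qquad \Upsilon_k(\xi)=\mathsf M[t^{-1/2}\Psi_\xi(t)].$$

**Proposition 5.3.1.** *The function $\Upsilon_k$ is smooth, strictly positive, homogeneous of degree one, and invariant under $W_k$ and $\theta$. Moreover,*
$$\mathcal{PE}_\gamma(d)=\omega_k\sum_{w\in W^k}q_w(d)\,\Upsilon_k(w\mu). \tag{5.3.1}$$
*In particular, $\mathcal{PE}_\gamma$ has degree at most $n_0+1$.*

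*Proof.* Completing the square gives
$$\Psi_\xi(t)=\int_{U_k}e^{-t(|\xi|^2-|(u\xi)_{\mathfrak t}|^2)/2}\int_{\mathfrak t}\varpi^2\big(y+\sqrt t\,(u\xi)_{\mathfrak t}\big)\,\mathsf g_1(dy)\,du.$$
The inner integral is an even polynomial in $\sqrt t$. Thus $\Psi$ is smooth up to $t=0$, and it decays exponentially with all derivatives, locally uniformly in $\xi$. It follows that
$$\Upsilon_k(\xi)=\int_0^\infty\big(\Psi_\xi(0)-\Psi_\xi(t)\big)\,t^{-3/2}dt$$
is smooth. It is homogeneous because $\Psi_{s\xi}(t)=\Psi_\xi(s^2t)$. It is invariant because $\phi_\xi|_{\mathfrak t}$ does not change when $W_k$ or $\theta$ acts on $\xi$. Formula (5.3.1) follows from (3.2.2) and (5.2.2).

For positivity, it suffices to prove $\Psi'_\xi<0$. The function $\phi_\xi$ is an eigenfunction of the Euclidean Laplacian of $\mathfrak v(k)$, with eigenvalue $|\xi|^2$. Taking radial parts gives $\operatorname{div}(\varpi^2\nabla\phi_\xi)=|\xi|^2\varpi^2\phi_\xi$ on $\mathfrak h$. The $\mathfrak b$-derivative of $\varpi$ vanishes on $\mathfrak t$, so on $\mathfrak t$ we have
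$$\operatorname{div}_{\mathfrak t}(\varpi^2\nabla_{\mathfrak t}\phi_\xi)=\varpi^2\big(|\xi|^2\phi_\xi-\Delta_{\mathfrak b}\phi_\xi\big).$$
By the homogeneity of $\varpi^2$, the density $\psi_t$ of $t^{-N}\mathsf g_t$ satisfies $2\varpi^2\partial_t\psi_t=\operatorname{div}_{\mathfrak t}(\varpi^2\nabla_{\mathfrak t}\psi_t)$. Integrating by parts twice, we obtain
$$\Psi'_\xi(t)=-\tfrac12\,t^{-N}e^{-t|\xi|^2/2}\int_{\mathfrak t}(\Delta_{\mathfrak b}\phi_\xi)\,\varpi^2\,\mathsf g_t.$$
Finally, $\Delta_{\mathfrak b}\phi_\xi(y)=\int_{U_k}|(u\xi)_{\mathfrak b}|^2e^{\langle u\xi,y\rangle}du$ is positive, since $\xi_{\mathfrak b}\neq0$. ∎

**Remark 5.3.2.** Applied to the identity element on $X(k)$, formula (5.3.1) identifies $\omega_k\Upsilon_k$ with the $L^2$-torsion of $X(k)$ per unit volume and unit rank. So (5.3.1) extends the localization formula of [L3, Theorem 1.0.2(2)]. The nonvanishing of this $L^2$-torsion was proved case by case in [BV, MP]. The uniform argument above is modelled on Huisken's monotonicity formula [H].

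## 6. Proofs of Theorems 1.0.1 and 1.0.2

We now combine Sections 4 and 5 in the trace formula.

*Proof of Theorem 1.0.2.* By Proposition 4.1.1 and (2.1.2), the alternating sum of heat traces corresponding to part 1 vanishes for all $t$. Its limit as $t\to\infty$ vanishes too. This proves part 1.

Now let $\lambda$ be nondegenerate on $c$, and let $r_d(t)$ be the nonelliptic part of (2.1.2). For large $d$, Proposition 4.2.1 and Lemma 2.1.1 give
$$|r_d(t)|\le Cd^{\,n_0}e^{-\eta(d^2t+1/t)}\qquad(t>0).$$
Since $d^2t+1/t\ge d+\frac12(t+1/t)$, we obtain, with a smaller $\eta$,
$$\mathsf M[r_d]=-\int_0^\infty r_d(t)\,\frac{dt}t=O(e^{-\eta d}).$$
By Proposition 5.1.1, the elliptic part also tends to zero as $t\to\infty$. Hence $\sigma$ has trace zero on $\ker\Delta_p$, and
$$\log\det{}_\sigma\Delta_p=\sum_{[\gamma]}v_{\Gamma_0}(\gamma)\,\mathsf M\big[\mathrm{Tr}^{[\gamma]}[e^{-t\Delta_p/2}]\big]+O(e^{-\eta d}), \tag{6.0.1}$$
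with the sum as in (2.1.3). Part 2 follows from Proposition 5.1.1. Part 3 follows from (5.2.1) and (5.2.3). ∎

*Proof of Theorem 1.0.1.* Take $\Gamma_0=\Gamma\cap G^0$. Forms on $Z$ are the $\Gamma/\Gamma_0$-invariant forms on $\Gamma_0\backslash X$, and $\sum_p(-1)^p\log\det\Delta_p=0$ by Hodge theory. Therefore
$$\mathcal T(Z,F_d)=\frac1{[\Gamma:\Gamma_0]}\sum_{\sigma\in\Gamma/\Gamma_0}\mathcal T_{1,\sigma}(F_d).$$
By Theorem 1.0.2(1), only components with $\delta(c)=1$ contribute. To these we apply (6.0.1). By Lemma 3.1.1, their elliptic elements are exactly those whose fixed set has fundamental rank one.

The $\Gamma$-class of such an element $\gamma$ splits into $[\Gamma:\Gamma_0\Gamma(\gamma)]$ classes under $\Gamma_0$. Each has weight $[\Gamma(\gamma):\Gamma_0(\gamma)]\,v_\Gamma(\gamma)$, so the total weight is $[\Gamma:\Gamma_0]\,v_\Gamma(\gamma)$. Formula (5.2.4) and Proposition 5.3.1 complete the proof. ∎

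## 7. Examples

### 7.1. A proof of Theorem 1.0.3

We first note that such lattices exist. Consider the Hermitian form with $a$ diagonal entries $1$ and $b$ diagonal entries $-\sqrt2$, relative to a quadratic extension of $\mathbb Q(\sqrt2)$. Use the extension $\mathbb Q(2^{1/4})$ in case (a) and $\mathbb Q(\sqrt2,i)$ in case (b). A deep principal congruence subgroup of its special unitary group, extended by the Galois involution, gives $\Gamma$ after conjugation. In case (c), take a compact hyperbolic manifold with nonempty totally geodesic boundary, and regard the boundary as a mirror.

*The hypothesis.* We have $\delta(G)=r-1\ge2$ in (a), and $\delta(G)=0$ in (b) and (c). The algebra $\mathfrak g(\sigma)$ is $\mathfrak{so}(a,b)$ or $\mathfrak{so}(2r-1,1)$, so the component $c$ of $\sigma$ has $\delta(c)=1$.

In (a) and (c), a point of $\mathcal O_\lambda\cap i\mathfrak k$ is an invertible antisymmetric matrix of size $2r$. An element of $K\cap c$ conjugates it by an orthogonal matrix of determinant $-1$, which changes the sign of its Pfaffian. In (b), such a point is a pair of invertible Hermitian matrices of odd sizes. If it were fixed by an element of $K\cap c$, each would have spectrum symmetric about $0$, which is impossible. Thus $\lambda$ is nondegenerate on $c$, and Theorem 1.0.1 applies.

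*The elliptic classes.* An elliptic $\gamma\in\Gamma\cap c$ is an involution, since $\Gamma\cap G^0$ is torsion-free. In (c) it is conjugate to $\sigma$ by assumption.

In (a) and (b), $\gamma$ is an outer involution of $\mathfrak{sl}_{2r}(\mathbb C)$, so its fixed algebra is orthogonal or symplectic. Real forms of the symplectic algebra have fundamental rank zero. Lemma 3.1.1 therefore forces
$$\mathfrak g(\gamma)\simeq\mathfrak{so}(a',b'),\qquad a',b'\text{ odd},\quad a'+b'=2r.$$
In particular, $\gamma$ is conjugate to $\sigma$ under $\mathrm{Int}(\mathfrak g_{\mathbb C})$. The representation $E_d$ extends to $\mathrm{Int}(\mathfrak g_{\mathbb C})\rtimes\langle\sigma\rangle$, because $\lambda$ lies in the root lattice. So in all three cases $\mathrm{Tr}^{E_d}[\gamma]=\mathrm{Tr}^{E_d}[\sigma]$.

*Their contributions.* Conjugate $\gamma$ to $k\in K$. On $\mathfrak h\simeq\mathbb R^r$, the group $W^k$ consists of all signed permutations. Its subgroup $W_k$ is of type $D_r$, and $\varpi$ is proportional to $\prod_{i<j}(x_i^2-x_j^2)$.

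The reflection $\theta|_{\mathfrak h}$ preserves the nonzero weights of $\mathfrak h$ on $\mathfrak g_{\mathbb C}$. These form a root system of type $B_r$ or $C_r$, so $\theta|_{\mathfrak h}$ is a signed permutation. It fixes vectors at which $\varpi\neq0$, so it is not in $W_k$. Hence $W_k$ and $\theta$ generate $W^k$. Since $\sum_wq_w(d)=\Theta_d(0)=\mathrm{Tr}^{E_d}[k]$, Proposition 5.3.1 gives
$$\mathcal{PE}_\gamma(d)=\omega_k\Upsilon_k(\mu)\,\mathrm{Tr}^{E_d}[\sigma]=\omega_k\big(d\,\Upsilon_k(\lambda)+O(1)\big)\,\mathrm{Tr}^{E_d}[\sigma].$$
Here $\Upsilon_k(\lambda)>0$, and $n_k=(a'b'-1)/2\equiv r-1\pmod2$. So every $\omega_k$ has sign $(-1)^r$, and the classes do not cancel. There is at least one class, namely that of $\sigma$.

Finally, $\zeta_w=\pm1$ and $\varpi\circ w=\pm\varpi$ for $w\in W^k$. By (3.2.2), the ratio $\mathrm{Tr}^{E_d}[\sigma]/\varpi(\mu)$ depends only on the parity of $d$. Comparison with $d=0$ gives $\mathrm{Tr}^{E_d}[\sigma]=\varpi(d\lambda+\rho)/\varpi(\rho)$ for even $d$. This proves the theorem. ∎

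### 7.2. A proof of Theorem 1.0.4

Let $\mathcal H_d$, $d\ge1$, be the representation of $\mathrm{SO}^0(3,1)$ on harmonic polynomials of degree $d$. Then $E_d$ is $\mathcal H_d$ tensored with the $d$-th power of the standard character of $\mathrm U(1)$.

Let $M'$ be the double of a compact orientable hyperbolic $3$-manifold with nonempty connected totally geodesic boundary $\Sigma_0$. The group $\pi_1\Sigma_0\subset\mathrm{SO}^0(2,1)$ fixes the zonal harmonic in $\mathcal H_d$. The fundamental groups of the two halves are Zariski dense, so they fix no nonzero vector. The Mayer–Vietoris sequence then gives $H^1(M',\mathcal H_d)\ne0$; compare Millson [Ms].

By Agol's theorem [A], a finite cover $M$ of $M'$ fibres over the circle, with connected fibre $\Sigma$. By transfer, $H^1(M,\mathcal H_d)\neq0$ for all $d\ge1$. Let $\varphi:\pi_1M\to\mathbb Z$ be the class of the fibration.

The normal subgroup $\pi_1\Sigma$ is Zariski dense. So $H^0(\Sigma,\mathcal H_d)=0$, and $H^2(\Sigma,\mathcal H_d)=0$ by duality. Let $A_d$ be the monodromy on $H^1(\Sigma,\mathcal H_d)$, and put $P_d(x)=\det(1-xA_d)$. By the Wang sequence, $\mathcal H_d\otimes x^\varphi$ is acyclic on $M$ exactly when $P_d(x)\neq0$. In particular, $P_d(1)=0$, while $P_d(0)=1$.

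Suppose $|x|=1$ and $P_d(x)\ne0$. By Milnor's formula for mapping tori [Mi], the Reidemeister torsion of this unimodular bundle has absolute value $|P_d(x)|^{\pm1}$. The equality of analytic and Reidemeister torsion for unimodular bundles on closed odd-dimensional manifolds [M1] gives
$$|\mathcal T(M,\mathcal H_d\otimes x^\varphi)|=2\,\big|\log|P_d(x)|\big|. \tag{7.2.1}$$

For $z\in\mathrm U(1)$, put $\Gamma_z=\{(\gamma,z^{\varphi(\gamma)}):\gamma\in\pi_1M\}$. This is a torsion-free cocompact lattice in $G$ with quotient $M$, and its bundle $F_d$ is $\mathcal H_d\otimes z^{d\varphi}$. The open set
$$O_d=\big\{z\in\mathrm U(1):\ 0<|P_d(z^d)|<e^{-|f(d)|}\big\}$$
contains a punctured neighbourhood of every $d$-th root of unity. Hence $\bigcup_{d\ge d_0}O_d$ is open and dense for every $d_0$.

By Baire's theorem, some $z$ lies in infinitely many $O_d$ and avoids the countably many zeros of the polynomials $P_d(z^d)$. By (7.2.1), the lattice $\Gamma_z$ has the required properties. ∎
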